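\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rad}{\mathfrak{r}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\phi}{\varphi}
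\renewcommand{\theta}{\vartheta}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\centerline{\Large\bf A Nullstellensatz for Grassmann numbers}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the polynomials that vanish on all Grassmann valued solutions
of a system of equations with algebraic coefficients. The arithmetic
hypothesis is essential: a graded Gorenstein algebra embeds in a Grassmann
algebra if and only if it is defined over a number field. As an application
we extend the Schwarz--Voronov embedding to weighted homogeneous singular
superspaces with algebraic coefficients.
\end{abstract}

\section{Introduction}

From its beginnings, supergeometry has been done by letting coordinates take
values in Grassmann algebras \cite{DeWitt,Rogers}. Schwarz and Voronov
\cite{Schwarz,Voronov} justified this practice for supermanifolds. A function
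is determined by its values on the $\Lambda$-points, where $\Lambda$ runs over
the finite dimensional Grassmann algebras, and morphisms can be recovered from
natural transformations. Their approach has since been carried over to
infinite dimensional and to $\Z_2^n$-graded manifolds \cite{Molotkov,BIP}.

\medskip

Balduzzi, Carmeli and Fioresi \cite{BCF} replaced Grassmann algebras by
arbitrary super Weil algebras and compared the two choices. On supermanifolds
both work. Solution spaces of equations, however, are usually singular (see
\cite{AHW} for a general framework). Weil algebras see the whole formal
structure of such a space, for trivial reasons. How much of it do Grassmann
algebras see? Equivalently, which super Weil algebras are subalgebras of a
Grassmann algebra?

\medskip

The answer turns out to involve arithmetic. Given $\lambda\in\C$, there are
even Grassmann numbers $x,y,z$ with
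\begin{equation}\label{eq:hesse}
x^2=\lambda yz,\qquad y^2=\lambda zx,\qquad z^2=\lambda xy,\qquad xyz\neq0
\end{equation}
\emph{if and only if $\lambda$ is an algebraic number}.

Our main result is a Nullstellensatz for every ideal $I$ of complex
polynomials, in even and odd variables, whose generators have algebraic
coefficients. Put $I_0=\sqrt I$, and let $I_{j+1}$ be the sum of $I$ and of the
ideal of polynomials that lie in $I_j$ together with their first derivatives.
Then \emph{the polynomials vanishing on all Grassmann valued solutions are
exactly those in $\bigcap_j I_j$}. For weighted homogeneous $I$ this is $I$
itself. We also prove a converse, whose form recalls the theorem of Belyi
\cite{Belyi}: a Gorenstein subalgebra of a Grassmann algebra is always defined
over a number field. Together, the two results characterize the Gorenstein
subalgebras of Grassmann algebras, and more generally the subalgebras that are
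direct summands. We give no embedding criterion for algebras that are neither
Gorenstein nor defined over a number field.

\medskip

The closest earlier results that we know concern other test algebras.
Subalgebras of products of the algebras $\kk[\tau]/(\tau^r)$ are studied in
\cite{CGW,CK}. By \cite{CK}, the only local Gorenstein ones are the
$\kk[\tau]/(\tau^r)$ themselves, and by \cite{DEI} such tests see only the
integral closure of an ideal in a regular ring. Nonconstant functions with zero
differential, which give the first obstruction in our problem, go back to
Reiffen \cite{Reiffen} and also appear in \cite{CK}. Embeddings of particular
algebras in Grassmann algebras have been used in differential algebra
\cite{Pogudin} and, with prescribed degrees, in quantitative topology \cite{BM}.

The main work here is the construction of Grassmann valued solutions. It rests
on a dilation theorem: any supercommuting nilpotent matrices over $\Q$ are
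obtained by restricting multiplications in a Grassmann algebra to a direct
summand. Its proof combines an algebraic approximation of the logarithm on a
torus with a secret sharing construction adapted from cryptography
\cite{FKN,BGIKMP}.

\medskip

The plan of the paper is the following.

\medskip

Section \ref{sec:basic} fixes the terminology and attaches to a super Weil
algebra an ideal, the differential radical, which all $\Lambda$-points
annihilate.

\medskip

In section \ref{sec:statements} we state the Nullstellensatz and its converse,
and illustrate them by examples.

\medskip

Section \ref{sec:dilation} contains the dilation theorem, from which the main
theorems are deduced in section \ref{sec:proofs}.

\medskip

In section \ref{sec:applications} we extend the Schwarz--Voronov embedding to
weighted homogeneous singularities and decide which isolated critical points
are detected by Grassmann numbers.

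\section{Basic definitions}\label{sec:basic}

The ground field $\kk$ has characteristic zero, and $\FF\subseteq\kk$ is the
subfield of elements algebraic over $\Q$. Algebras are unital and
supercommutative, modules and ideals are $\Z_2$-graded, morphisms are even, and
tensor products obey the sign rule. We write $\Lambda_n$ for the Grassmann
algebra on $n$ generators, $\kk[p|q]$ for the polynomial algebra in $p$ even and
$q$ odd variables, and $[d]=\{1,\dots,d\}$.

\begin{definition}
A \emph{super Weil algebra} is a finite dimensional algebra
$A=\kk\oplus\mathring A$ in which $\mathring A$ is a nilpotent ideal. It is
\emph{defined over $\FF$} if $A\cong A'\otimes_\FF\kk$ for a super Weil algebra
$A'$ over $\FF$, that is, if in some homogeneous basis its structure constants
lie in a number field. A \emph{$\Lambda$-point} of $A$ is a morphism from $A$ to
some $\Lambda_n$.
\end{definition}

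\begin{definition}
An algebra morphism $A\to B$ is \emph{split} if there is an $A$-linear map
$\rho\colon B\to A$ with $\rho(1)=1$, called a \emph{retraction}. A super Weil
algebra is a \emph{Grassmann summand} if it has a split $\Lambda$-point.
\end{definition}

Split morphisms are injective, and they are stable under composition, tensor
product and base change. A super Weil algebra $A$ is \emph{Gorenstein} if the
annihilator of $\mathring A$, its socle, has dimension one. Then $A$ is
isomorphic to its dual up to parity, so it is an injective $A$-module. Hence a
morphism from $A$ to a super Weil algebra is split as soon as it is injective,
and it is injective as soon as it is nonzero on the socle.

\begin{example}\label{ex:box}
The Gorenstein algebra $\kk[\tau]/(\tau^{r+1})$, with $\tau$ even, embeds in
$\Lambda_{2r}$ by $\tau\mapsto\sum_i\theta_{2i-1}\theta_{2i}$. Call a finite
tensor product of such algebras and of copies of $\Lambda_1$ a \emph{box
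algebra}. Box algebras are Grassmann summands.
\end{example}

Let $d\colon A\to\Omega_A$ be the universal even derivation over $\kk$.

\begin{definition}
For a super Weil algebra $A$ put
\[
\rad_0(A)=\mathring A,\qquad
\rad_{j+1}(A)=\{f\in\rad_j(A)\mid df\in\rad_j(A)\,\Omega_A\}.
\]
The \emph{differential radical} $\rad(A)$ is the stable value of this
decreasing sequence.
\end{definition}

The ideal $\rad_{j+1}$ is the kernel of the $A$-linear map
$\rad_j\to\Omega_A/\rad_j\Omega_A$, and it contains $\rad_j^2$. These ideals
commute with extension of the ground field, and any morphism $A\to B$ sends
$\rad_j(A)$ into $\rad_j(B)$. One can also describe $\rad(A)$ as the largest
proper ideal $K$ with $dK\subseteq K\Omega_A$.

\begin{lemma}\label{lem:euler}
Let $A=\bigoplus_{w\ge0}A^{(w)}$ be an $\N$-graded algebra.\\
1. If $K\subseteq A^{(\ge w)}$ is an ideal, $w\geq1$, $f\in K$ and
$df\in K\Omega_A$, then $f\in A^{(>w)}$.\\
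2. If $A$ is a super Weil algebra and $\rad(A^{(0)})=0$, then $\rad(A)=0$.
\end{lemma}

\begin{proof}
The Euler derivation $E$ takes values in $A^{(>0)}$. So
$Ef\in KA^{(>0)}\subseteq A^{(>w)}$, which gives 1. For 2, the projection onto
$A^{(0)}$ shows that $\rad(A)\subseteq A^{(>0)}$, and we apply 1 repeatedly.
\end{proof}

In particular $\rad(\Lambda_n)=0$. Therefore \emph{every $\Lambda$-point of a
super Weil algebra $A$ annihilates $\rad(A)$}.

\section{The Nullstellensatz and its converse}\label{sec:statements}

We collect the main statements here. Theorems \ref{th:local}, \ref{th:global}
and \ref{th:belyi} and corollary \ref{cor:countable} are proved in section
\ref{sec:proofs}. The first theorem says that over the algebraic numbers the
differential radical is the only obstruction.

\begin{theorem}\label{th:local}
Let $A$ be a super Weil algebra defined over $\FF$. Then $A/\rad(A)$ is a
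Grassmann summand. In particular $\rad(A)$ is the set of elements annihilated by
all $\Lambda$-points, and $A$ embeds in a Grassmann algebra if and only if
$\rad(A)=0$. This is the case if $A$ has an $\N$-grading with $A^{(0)}=\kk$.
\end{theorem}

For an ideal $J\subseteq\kk[p|q]$, let $\int J$ be the ideal of those $f\in J$
all of whose first partial derivatives lie in $J$. In the even case this is the
primitive ideal of \cite{Pellikaan}. A \emph{Grassmann valued solution} of an
ideal $I$ is a common zero of its elements in
$(\Lambda_n)_0^p\times(\Lambda_n)_1^q$, for some $n$.

\begin{theorem}[Nullstellensatz]\label{th:global}
Let $I\subseteq\C[p|q]$ be generated by polynomials with algebraic
coefficients, and put
\[
I_0=\sqrt I,\qquad I_{j+1}=I+\textstyle\int I_j .
\]
A polynomial vanishes on all Grassmann valued solutions of $I$ if and only if it
belongs to $\bigcap_jI_j$.
\end{theorem}

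With $P=\C[p|q]$, we have $\sum a_i\,dg_i\equiv d(\sum a_ig_i)$ modulo
$I\Omega_P$ when the $g_i$ lie in $I$. Hence
\begin{equation}\label{eq:recursion}
I_{j+1}=\{f\in I_j\mid df\in I_j\Omega_P+P\,dI\},
\end{equation}
so the ideals $I_j/I$ obey the same recursion as the $\rad_j$. Lemma
\ref{lem:euler}(1) now gives the following.

\begin{corollary}\label{cor:homogeneous}
Suppose in addition that $I$ is homogeneous for some nonnegative integer weights
on the variables, and that the weight zero part of $P/I$ is reduced, as happens
when all weights are positive. Then a polynomial vanishing on all Grassmann
valued solutions of $I$ belongs to $I$.
\end{corollary}

The hypothesis on the coefficients cannot be removed.

\begin{theorem}\label{th:belyi}
Let $\kk=\R$ or $\C$. A super Weil algebra $A$ is a Grassmann summand if and
only if $\rad(A)=0$ and $A$ is defined over $\FF$. A Gorenstein super Weil
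algebra embeds in a Grassmann algebra if and only if it satisfies these two
conditions.
\end{theorem}

No other countable family of test algebras avoids this phenomenon.

\begin{corollary}\label{cor:countable}
Let $\kk=\R$ or $\C$, and let $B_1,B_2,\dots$ be super Weil algebras. There is a
graded Gorenstein algebra whose socle is annihilated by every morphism to every
$B_i$.
\end{corollary}

\begin{example}\label{ex:hesse}
Let $\kk=\R$ or $\C$, and let $A_\lambda$ be the quotient of $\kk[x,y,z]$ by the
three equations in \eqref{eq:hesse} and by all forms of degree four. The linear
form on cubics with value $1$ on $xyz$, value $\lambda$ on $x^3,y^3,z^3$ and
value $0$ on the other monomials descends to $A_\lambda$. So $xyz\ne0$ in
$A_\lambda$. For algebraic $\lambda$, theorem \ref{th:local} therefore solves
\eqref{eq:hesse}.

For transcendental $\lambda$, choose a derivation $\partial$ of the field $\kk$
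with $\partial\lambda=1$, and apply it to the coefficients of Grassmann numbers.
The three equations imply $\frac13(x^3+y^3+z^3)-\lambda xyz=0$. Applying
$\partial$ and using the equations again, we get $xyz=0$.
\end{example}

\begin{example}\label{ex:milnor}
Let $f=x^4+y^5+x^2y^3$ and $A=\kk[[x,y]]/(f_x,f_y)$. The class of $f$ equals that
of $-x^2y^3/10$, which spans the socle. Since $df=0$ in $\Omega_A$, it lies in
$\rad(A)$. Thus $A$ is defined over $\Q$ but embeds in no Grassmann
algebra.\footnote{By lemma \ref{lem:euler} it embeds in no positively graded
Weil algebra either. Likewise $f$ vanishes on every arc through the origin on
which $f_x$ and $f_y$ vanish, so it lies in the arc closure \cite{DEI} of
$(f_x,f_y)$. This is at variance with the triviality of arc closures stated in
\cite{Mallory}, which we do not use.}
\end{example}

\section{The dilation theorem}\label{sec:dilation}

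\begin{definition}
A \emph{system} is a finite dimensional super vector space with a finite family
of homogeneous, nilpotent, supercommuting operators. For systems $(M,X_i)$ and
$(N,Y_j)$ we write $M\prec N$ if $(M,X_i)$ is isomorphic to a direct summand of
$(N,f_i(Y))$, where $f_i$ is a polynomial without constant term of the same
parity as $X_i$. A box algebra is regarded as a system through multiplication by
its generators. We call $M$ \emph{dilatable} if $M\prec\Lambda_n$ for some $n$.
\end{definition}

The relation $\prec$ is transitive. Box algebras are dilatable by example
\ref{ex:box}. The tensor product of two dilatable systems, equipped with both
families of operators, is dilatable.

\begin{theorem}[Dilation theorem]\label{th:dilation}
Every system over $\FF$ is dilatable.
\end{theorem}

We prove this for successively larger classes of systems. Until the last step
the ground field is $\Q$. For a set $\Sigma$, the purely even vector space with
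basis $\Sigma$ is denoted by $\Q[\Sigma]$.

\begin{lemma}\label{lem:monomial}
Let $E$ be a box algebra with generators $\epsilon_1,\dots,\epsilon_n$ of square
zero and of either parity. Every monomial ideal $\mathfrak a\subseteq E$, with
the operators $\epsilon_i$, is dilatable.
\end{lemma}

\begin{proof}
Let $D$ run over the subsets of $[n]$ with $\epsilon^D\notin\mathfrak a$. Then
$\epsilon^T\in\mathfrak a$ if and only if $|T\setminus D|\ge1$ for all $D$. In
the box algebra $E\otimes\bigotimes_D\Q[\tau_D]/(\tau_D^n)$ put
$\epsilon_i'=\epsilon_i\prod_{D\not\ni i}\tau_D$. To a monomial
$\epsilon^T\prod_D\tau_D^{m_D}$ attach the integers $|T\setminus D|-m_D$.
Multiplication by $\epsilon'_i$ preserves them. The monomials for which they all
equal $1$ therefore span a direct summand for the operators $\epsilon'_i$, and
this summand is isomorphic to $\mathfrak a$.
\end{proof}

Next let $\cS_0,\dots,\cS_d,\cT_1,\dots,\cT_d$ be disjoint finite sets, and let
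$e_{l,h}\colon\cS_l\to\cT_l$ be maps, where $l\in[d]$ and $h$ runs over a finite
set $H$. A \emph{state} is an element $q=(q_0,\dots,q_d)$ of
$\cS_0\times\prod_l(\cS_l\cup\cT_l)$. We let $e_{l,h}$ act on the entry $q_l$ if
$q_l\in\cS_l$, and send $q$ to zero otherwise. These operators commute.

\begin{lemma}\label{lem:states}
If $\Sigma$ is a set of states and $\Q[\Sigma]$ is stable under the $e_{l,h}$,
then $\Q[\Sigma]$ is dilatable.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the union of all the $\cS_l$ and $\cT_l$, and let $E$ be the
box algebra with even generators of square zero indexed by $\mathcal P$. For
$C\subseteq\mathcal P$ write $\langle C\rangle=\epsilon^{\mathcal P\setminus C}$.
Thus $\epsilon^D\langle C\rangle$ equals $\langle C\setminus D\rangle$ if
$D\subseteq C$, and is zero otherwise.

Put $c(s)=\{s\}\cup\{e_{l,h}(s)\mid h\in H\}$ for $s\in\cS_l$ with $l\geq1$, and
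$c(s)=\{s\}$ for all other $s\in\mathcal P$. For a state put
$c(q)=\bigcup_lc(q_l)$; this set determines $q$. Let $\mathfrak a$ be the ideal
spanned by the $\langle C\rangle$ with $C\subseteq c(q)$ for some $q\in\Sigma$,
and let
\[
f_{l,h}=\sum_{s\in\cS_l}\epsilon^{\,c(s)\setminus\{e_{l,h}(s)\}} .
\]
If $C\subseteq c(q)$, the term indexed by $s$ annihilates $\langle C\rangle$
unless $q_l=s$. Hence $q\mapsto\langle c(q)\rangle$ embeds $\Q[\Sigma]$ in
$(\mathfrak a,f_{l,h})$.

We claim that the remaining monomials of $\mathfrak a$ span a stable complement.
Suppose that $C\subseteq c(q)$, with $q\in\Sigma$, and that the term indexed by
$s$ sends $\langle C\rangle$ to $\langle c(q')\rangle$. Then $q_l=s$. The subset
$C\cap(\cS_l\cup\cT_l)$ of $c(s)$ is the disjoint union of
$c(s)\setminus\{e_{l,h}(s)\}$ and of the nonempty set $c(q'_l)$, so it equals
$c(s)$. Thus $C=c(q'')$, where $q''$ is $q'$ with its $l$-th entry replaced by
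$s$. Since $c(q'')\subseteq c(q)$, each entry of $q''$ is the corresponding entry
of $q$ or an image of it. So $q''\in\Sigma$, which proves the claim. Hence
$\Q[\Sigma]\prec\mathfrak a$, and lemma \ref{lem:monomial} applies.
\end{proof}

\begin{definition}
A system is \emph{cubical} if it has the form $N=\bigoplus_{S\subseteq[d]}N_S$,
with operators $Y_{l,h}$, $l\in[d]$, $h\in H$, such that $Y_{l,h}$ maps $N_S$ to
$N_{S\cup\{l\}}$ when $l\notin S$ and to zero when $l\in S$.
\end{definition}

The next proof adapts the idea of fully robust non-interactive secure
computation \cite{BGIKMP}, which builds on \cite{FKN}. Correctness of the
protocol provides the projection onto a summand, and privacy provides the
inclusion.

\begin{lemma}\label{lem:sets}
Let $H$ be a finite group and let $N$ be a cubical system with $N_S=\Q[Q_S]$,
whose operators are induced by maps $Q_S\to Q_{S\cup\{l\}}$. Assume that every
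element of every $Q_S$ is obtained from $Q_\emptyset$ by these maps. Then $N$ is
dilatable.
\end{lemma}

\begin{proof}
For $y\in Q_S$ and $h\in H^T$ with $T\cap S=\emptyset$, write
$y\cdot h=\prod_{l\in T}Y_{l,h_l}\,y$. Identify each $Q_T$ with a subset of one
finite abelian group $Z$, and let $J=\{(T,t)\mid T\subseteq[d],\ t\in H^T\}$. A
\emph{deal} for $y\in Q_\emptyset$ consists of $r\in H^d$ and of functions
$z_0,\dots,z_d\in Z^J$ such that
\[
z_0(T,t)+\dots+z_d(T,t)=y\cdot(t_lr_l^{-1})_{l\in T}
\qquad\text{for all }(T,t)\in J .
\]
The terms on the left are the \emph{shares} of index $(T,t)$. Take $\cS_0=Z^J$,
let $\cS_l$ be a copy of $H\times Z^J$, and regard the deal as the state
$(z_0,(r_1,z_1),\dots,(r_d,z_d))$. Define $e_{l,h}(r_l,z_l)$ to be the pair
formed by $hr_l$ and the restriction of $z_l$ to
$\{(T,t)\mid l\in T,\ t_l=hr_l\}$. Let $\cT_l$ be the set of such pairs, and let
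$\Sigma$ be the set of states obtained from deals by applying these maps.

Consider the state obtained from a deal for $y$ by applying the $e_{l,h_l}$,
$l\in S$. It displays $u=(h_lr_l)_{l\in S}$, the $r_l$ with $l\notin S$, and some
of the shares. All $d+1$ shares of index $(T,t)$ are displayed precisely when
$T\supseteq S$ and $t|_S=u$. In that case their sum is
\begin{equation}\label{eq:shares}
(y\cdot h)\cdot(t_lr_l^{-1})_{l\in T\setminus S}.
\end{equation}
Taking $T=S$, we see that the state determines $y\cdot h$. This defines a
morphism of systems $p\colon\Q[\Sigma]\to N$.

Now let $\nu(y,h)\in\Q[\Sigma]$ be the probability distribution of this state
when the deal for $y$ is chosen uniformly. The displayed group elements are
uniform on $H^d$. Given these, shares of different indices are independent. If
all shares of an index are displayed, they are uniform subject to having the sum
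\eqref{eq:shares}. Otherwise the displayed ones are uniform with no constraint.
So $\nu(y,h)$ depends only on $y\cdot h$, and $i(y\cdot h)=\nu(y,h)$ defines a
linear map $i\colon N\to\Q[\Sigma]$. By construction $i$ commutes with the
operators and $pi=\id$. We conclude by lemma \ref{lem:states}.
\end{proof}

The passage from sets to vector spaces is the only place where rationality is
used. For a subset $L$ of a vector space $V$, let $b\colon\Q[L]\to V$ be the
linear map sending the basis element $[y]$ to $y$.

\begin{lemma}\label{lem:log}
Let $L$ be a lattice, $V=L\otimes\Q$, $G$ a finite group acting on $L$, and
$\mathcal U$ a finite family of subspaces of $V$. There is a $G$-equivariant
linear map $\Phi\colon V\to\Q[L]$ such that $b\Phi=\id$ and, for every
$U\in\mathcal U$, $\Phi(U)$ lies in the kernel $I_U$ of $\Q[L]\to\Q[V/U]$.
\end{lemma}

\begin{proof}
We may enlarge $\mathcal U$ so that it is $G$-stable. Equivariance can then be
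obtained at the end by averaging. The group algebra $R=\Q[L]$ is Noetherian, the
$I_U$ are ideals, and $b$ identifies $\m/\m^2$ with $V$, where $\m$ is the
augmentation ideal. Let $\mathcal H$ be the kernel of the map of finite
$R$-modules
\[
\Hom_\Q(V,\m)\longrightarrow\bigoplus_{U\in\mathcal U}\Hom_\Q(U,R/I_U).
\]
Its $\m$-adic completion $\widehat{\mathcal H}$ is the kernel of the completed
map. The additive map $y\mapsto\log[y]$ from $L$ to $\widehat\m$ extends linearly
to $V$. It belongs to $\widehat{\mathcal H}$, because $U$ is spanned by $L\cap U$
and $\log[u]\in([u]-1)\widehat R\subseteq I_U\widehat R$ for $u\in L\cap U$. Its
image in $\Hom_\Q(V,\m/\m^2)$ is the identity of $V$. This last module is
annihilated by $\m$, so $\mathcal H$ and $\widehat{\mathcal H}$ have the same
image in it. Hence some $\Phi\in\mathcal H$ satisfies $b\Phi=\id$.
\end{proof}

\begin{proposition}\label{prop:even}
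A purely even cubical system over $\Q$ is dilatable.
\end{proposition}

\begin{proof}
Let the operators of $N$ be $Y_{l,a}$, with $a\in[m]$. Let $W=\Q^m$ have basis
$w_1,\dots,w_m$, and let $H$ be the group of signed permutation matrices. Put
\[
V=\bigoplus_{T\subseteq[d]}V_T,\qquad
V_T=N_T\otimes W^{\otimes([d]\setminus T)} .
\]
The group $G=H^d$ acts on $V$: for $h\in H$, the operator $h_l$ acts on the
$l$-th copy of $W$ in $V_T$ if $l\notin T$, and trivially if $l\in T$. Let $B_l$
be the identity on $V_T$ if $l\in T$. If $l\notin T$, let
$B_l\colon V_T\to V_{T\cup\{l\}}$ delete the factor $w_a$ in position $l$ and
apply $Y_{l,a}$ to $N_T$. The $B_l$ commute with each other, and $B_l$ commutes
with $h_{l'}$ for $l'\neq l$. Put $B_S=\prod_{l\in S}B_l$ and
$\widetilde N_S=B_SV=\bigoplus_{T\supseteq S}V_T$. The external direct sum
$\widetilde N$ of the $\widetilde N_S$ is a cubical system, with operators
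\[
\widetilde Y_{l,h}=B_lh_l\colon\widetilde N_S\to\widetilde N_{S\cup\{l\}}
\qquad(l\notin S,\ h\in H).
\]

We first show that $N\prec\widetilde N$. Since $H$ spans $\mathrm{End}(W)$, some
element $\mu_a$ of the group algebra of $H$ sends $w_1$ to $w_a$ and the other
basis vectors to zero. Multiplying it by $\frac12([1]-[-1])$, we may assume that
it acts by zero on the trivial representation. The operator
$\sum_h\mu_a(h)\widetilde Y_{l,h}$ then annihilates $V_T$ for $l\in T$. For
$l\notin T$ it deletes $w_1$ from position $l$ and applies $Y_{l,a}$, and it
annihilates tensors with another basis vector in that position. Therefore the
subspaces $N_S\otimes w_1\otimes\dots\otimes w_1\subseteq V_S\subseteq\widetilde N_S$
form a copy of $N$. A stable complement is spanned, in each $\widetilde N_S$, by
the $V_T$ with $T\ne S$ and by the tensors in $V_S$ with a factor $w_a$, $a\ne1$.

Now choose a $G$-stable lattice $L$ spanning $V$, and apply lemma \ref{lem:log}
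to the subspaces $\ker B_S$. Let $Q_\emptyset\subseteq L$ be a finite $G$-stable
set with $\Phi(V)\subseteq\Q[Q_\emptyset]$, and let $Q_S=B_SQ_\emptyset$. Since
\begin{equation}\label{eq:intertwine}
\widetilde Y_{l,h}B_S=B_{S\cup\{l\}}h_l\qquad(l\notin S),
\end{equation}
the $\widetilde Y_{l,h}$ map $Q_S$ to $Q_{S\cup\{l\}}$, and $\bigoplus_S\Q[Q_S]$ is
a system of the kind treated in lemma \ref{lem:sets}. The maps $b$ define a
morphism from it to $\widetilde N$. By the choice of $\Phi$, there are linear maps
$\Phi_S\colon\widetilde N_S\to\Q[Q_S]$ with $\Phi_SB_S=(B_S)_*\Phi$. They satisfy
$b\Phi_S=\id$, and they commute with the operators by \eqref{eq:intertwine} and
the equivariance of $\Phi$. So $\widetilde N\prec\bigoplus_S\Q[Q_S]$.
\end{proof}

\begin{proposition}\label{prop:cubical}
Every cubical system over $\Q$ is dilatable.
\end{proposition}

\begin{proof}
Let $E$ and $E'$ be copies of $\Q^{1|1}$, with odd operators $\gamma$ and
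$\gamma'$ such that $\gamma^2=1$ and $\gamma'^2=-1$. Let $\pi=\pi(l,a)\in\{0,1\}$
be the parity of the operator $Y_{l,a}$ of $N$. The space
$N'=N\otimes E^{\otimes d}$, with the even operators $Y_{l,a}\gamma_l^{\pi}$, is a
cubical system. Let $N''$ be the same system with all vectors declared even. Then
$N'$ is a summand of $N''\otimes\Lambda_1$, the operators acting on the first
factor. By proposition \ref{prop:even}, $N'$ is dilatable.

The system $Z=E'\otimes\Q[\epsilon]/(\epsilon^2)$, with $\epsilon$ even and with
operators $\epsilon$ and $\gamma'\epsilon$, is also dilatable. Indeed, take
generators $\alpha_0,\alpha_1,\beta_0,\beta_1$ of square zero, with parity given
by the index. In the ideal $(\alpha_0,\alpha_1)$, the monomials $\alpha_i$ and
$\beta_j\alpha_0\alpha_1$ span a direct summand for the four operators
$\beta_j\alpha_{1-i}$, with complement spanned by the other monomials. On this
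summand the four operators are the matrix units from one copy of $\Q^{1|1}$ to
another. So $Z\prec(\alpha_0,\alpha_1)$, and lemma \ref{lem:monomial} applies.

On the dilatable system $N'\otimes Z^{\otimes d}$ consider the products
$Y_{l,a}(\gamma_l\gamma'_l)^{\pi}\epsilon_l$. The $\gamma_l\gamma_l'$ are
commuting even involutions of $(E\otimes E')^{\otimes d}$, and they have a common
even fixed vector $v\neq0$. The subspaces $N_S\otimes v\otimes\epsilon^S$ form a
copy of $N$. Complete $v$ to a homogeneous basis of common eigenvectors $v'$. The
subspaces $N_S\otimes v'\otimes\epsilon^T$ with $v'\ne v$ or $T\neq S$ then span a
stable complement.
\end{proof}

\begin{proof}[Proof of theorem \ref{th:dilation}]
Let $M$ be a system over $\Q$. It is a module over a box algebra $R$. If
$R\to\Lambda_n$ is split, then $M\prec\Lambda_n\otimes_RM$. So we may assume that
the operators of $M$ are odd, say $\theta_1,\dots,\theta_n$.

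Let $B$ have even basis vectors $a,b,b_2$ and odd basis vectors $c,e,b_1$. Define
operators, zero on the basis vectors not listed, by
\begin{gather*}
\theta\colon a\mapsto c,\qquad y_1\colon b\mapsto c,\qquad y_2\colon a\mapsto e,\\
y_1'\colon b\mapsto b_1,\ b_2\mapsto e,\qquad
y_2'\colon b\mapsto b_2,\ b_1\mapsto e .
\end{gather*}
All are odd except $y_2'$. They supercommute, since the only nonzero products are
$y_1'y_2'=y_2'y_1'$. Give $b$ degree $\emptyset$, give $a,c,b_1$ degree $\{1\}$,
give $b_2$ degree $\{2\}$ and give $e$ degree $\{1,2\}$. Then $B$ is cubical for
the operators $y_l,y_l'$, and $\theta$ preserves degrees. Put
$x=y_1+y_2-y_1'y_2'$, so that $xa=e$ and $xb=c-e$. The decomposition
\[
B=\langle a+b,\ c\rangle\oplus\langle b,\ c-e,\ b_1,\ b_2\rangle
\]
is stable under $x$ and $\theta$. Its first term is a copy of $\Lambda_1$ on which
$x=\theta$.

Let $\theta_i$ act on $B^{\otimes n}$ as $\theta$ on the $i$-th factor. Then
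$N=B^{\otimes n}\otimes_{\Lambda_n}M$ is a cubical system with $d=2n$. By the
decomposition above, $(M,\theta_i)$ is a direct summand of $(N,x_i)$. So $M$ is
dilatable by proposition \ref{prop:cubical}.

Finally, a system over $\FF$ has the form $M\otimes_{\FF'}\FF$ for a number field
$\FF'$. It is a direct summand of $M\otimes_\Q\FF$, and $M$ is a system over $\Q$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

A dilation does not preserve the relations among the operators, so it does not
directly give an algebra morphism. We get around this by building algebras from
square zero extensions. For a module $N$ over an algebra $C$, let $C\oplus N$ be
the algebra in which $N$ is an ideal of square zero. Modules over super Weil
algebras are assumed finite dimensional.

\begin{proposition}\label{prop:extension}
Over $\FF$, if $C$ is a Grassmann summand and $N$ is a $C$-module, then
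$C\oplus N$ is a Grassmann summand.
\end{proposition}

\begin{proof}
If $C\to\Lambda_q$ is split, so is its base change
$C\oplus N\to\Lambda_q\oplus(\Lambda_q\otimes_CN)$. We may thus assume
$C=\Lambda_q$. Regard $D=C\oplus N$ as a system, through multiplication by the
generators of $C$ and by a homogeneous basis of $N$. Theorem \ref{th:dilation}
gives a Grassmann algebra $\Lambda$ and maps $i\colon D\to\Lambda$ and
$p\colon\Lambda\to D$, with $pi=\id$, which intertwine these operators with
multiplications by elements of $\Lambda$. As $C$ is freely generated by odd
elements, we obtain a morphism $\phi\colon C\to\Lambda$ for which $i$ and $p$ are
$C$-linear.

For homogeneous $\lambda\in\Lambda$, the operator $u\mapsto p(\lambda\, i(u))$
supercommutes with all multiplications of $D$. Hence
\[
p(\lambda\,i(u))=c(\lambda)\,u,\qquad\text{where }c(\lambda)=p(\lambda\,i(1)).
\]
The map $c$ is $C$-linear and $c(1)=1$. With $\epsilon$ even of square zero,
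define
\begin{align*}
\psi&\colon D\to\Lambda\oplus\epsilon\Lambda,&
\psi(a+n)&=\phi(a)+\epsilon\, i(n),\\
\rho&\colon\Lambda\oplus\epsilon\Lambda\to D,&
\rho(\lambda+\epsilon\mu)&=c(\lambda)_C+p(\mu)_N,
\end{align*}
where the subscripts denote components in $D$. Then $\psi$ is an algebra
morphism, $\rho$ is $C$-linear and $\rho(1)=1$. For $n\in N$ we have
\[
\rho\big((\lambda+\epsilon\mu)\psi(n)\big)=p(\lambda\,i(n))_N=c(\lambda)\,n
=\rho(\lambda+\epsilon\mu)\,n .
\]
So $\psi$ is a split morphism into a box algebra.
\end{proof}

Let $A$ be a super Weil algebra. For an $A$-module $M$, the module of first order
jets is
\[
JM=M\oplus(\Omega_A\otimes_AM),\qquad a(m,\eta)=(am,\ a\eta+da\otimes m).
\]
It is functorial in $M$. The projection $\sigma\colon JM\to M$ is natural and
$A$-linear, with kernel $\Omega_A\otimes_AM$. By iteration we get
$\sigma^r\colon J^rM\to M$.

\begin{lemma}\label{lem:lifting}
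For each $j$ there is an integer $r$ with the following property. If
$\pi\colon E\to E'$ is a surjection of $A/\rad_j(A)$-modules and
$\alpha\colon M\to E'$ is a map of $A$-modules, then $\alpha\sigma^r$ lifts to an
$A$-linear map $J^rM\to E$.
\end{lemma}

\begin{proof}
For $j=0$ take $r=0$. Suppose that $r$ works for $K=\rad_j(A)$. We show that
$3r+1$ works for $K'=\rad_{j+1}(A)$. We may assume $E=L/K'L$, where $L$ is a free
$A$-module with homogeneous basis $e_i$. By hypothesis, the reduction of
$\alpha\sigma^r$ modulo $K$ lifts to $\alpha_1\colon J^rM\to L/KL$.

By the definition of $K'$, the $A$-linear map
\[
\iota\colon L/K'L\to J(L/KL),\qquad
\textstyle\sum a_ie_i\mapsto\big(\sum a_ie_i,\ \sum da_i\otimes e_i\big)
\]
is well defined and injective. Since $\sigma\iota$ is surjective, the $A/K$-module
$\Omega_A\otimes_A L/KL$ surjects onto $\operatorname{coker}\iota$. Apply the
hypothesis to this surjection and to the map
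$J^{r+1}M\to\operatorname{coker}\iota$ induced by $J\alpha_1$. We obtain
$A$-linear maps $\gamma\colon J^{2r+1}M\to\Omega_A\otimes_AL/KL$ and
$\beta\colon J^{2r+1}M\to E$ such that
\[
(J\alpha_1)\sigma^r-\gamma=\iota\beta .
\]
Applying $\sigma$, we see that $\beta$ reduces to $\alpha_1\sigma^{r+1}$ modulo
$K$. Hence $\pi\beta-\alpha\sigma^{2r+1}$ takes values in $KE'$. As
$K^2\subseteq K'$, the map $KE\to KE'$ is a surjection of $A/K$-modules. So
$(\pi\beta-\alpha\sigma^{2r+1})\sigma^r$ lifts to a map $\delta$ with values in
$KE$. Then $\beta\sigma^r-\delta$ lifts $\alpha\sigma^{3r+1}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{th:local}]
We may assume $\kk=\FF$. Let $C_0=\FF$, let $\phi_0\colon A\to C_0$ be the
projection, and define algebras and morphisms recursively by
\[
C_{r+1}=C_r\oplus(\Omega_A\otimes_AC_r),\qquad
\phi_{r+1}(a)=(\phi_r(a),\ da\otimes1).
\]
In the language of \cite{Kock}, $C_r$ is the algebra of functions on chains of $r$
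first order steps issuing from the base point, and $\phi_r$ is evaluation at the
end of the chain. By proposition \ref{prop:extension}, each $C_r$ is a Grassmann
summand. In particular $\phi_r$ factors through $A/\rad(A)$.

As an $A$-module $C_r=J^r\FF$, and $\sigma^r(1)=1$. Apply lemma \ref{lem:lifting}
to the surjection $A/\rad(A)\to\FF$ and the identity of $\FF$. For some $r$ we get
an $A$-linear map $\rho\colon C_r\to A/\rad(A)$ such that $\rho(1)$ is a unit.
Dividing by this unit, we see that $A/\rad(A)\to C_r$ is split. Hence
$A/\rad(A)$ is a Grassmann summand. The other assertions follow from lemma
\ref{lem:euler} and the remark after it.
\end{proof}

\begin{proof}[Proof of theorem \ref{th:global}]
A solution is a morphism $P/I\to\Lambda_n$. It sends $I_0$ into
$\rad_0(\Lambda_n)$. By \eqref{eq:recursion} it sends $I_j$ into
$\rad_j(\Lambda_n)$, which is zero for large $j$. This proves one implication.

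For the other, note that the $I_j$ are defined over $\overline\Q$. Expanding
polynomials in a basis of $\C$ over $\overline\Q$, we reduce to the ground field
$\overline\Q$. Let $\m\supseteq I$ be a maximal ideal, and let a hat denote
$\m$-adic completion. The rings involved are finite modules over ordinary
polynomial or power series rings, so the usual results on completions apply. Let
$G_N\subseteq\widehat P$ be the preimage of $\rad(P/(I+\m^N))$. These ideals
decrease. By theorem \ref{th:local}, their intersection $G$ consists of the series
vanishing on all solutions with base point $\m$. It is enough to prove that
$G\subseteq I_j\widehat P$ for all $j$ and $\m$, because membership in $I_j$ can be
checked in these completions.

The ring $\widehat P/I_0\widehat P$ is reduced. So a series outside
$I_0\widehat P$ is nonzero on some formal arc
$\widehat P/I_0\widehat P\to\overline\Q[[\tau]]$. By example \ref{ex:box} it is
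then nonzero on a Grassmann valued solution. This settles $j=0$.

Let $g\in G$. For every $N$ we have
$dg\in(G_N+\m^{N-1}\widehat P)\widehat\Omega_P+\widehat P\,dI$. By Chevalley's
lemma, for each $s$ we have $G_N\subseteq G+\m^s\widehat P$ when $N$ is large.
Since submodules of $\widehat\Omega_P$ are closed, it follows that
$dg\in G\widehat\Omega_P+\widehat P\,dI$. If $G\subseteq I_j\widehat P$, then $g$
lies in the kernel of the completion of the $P$-linear map
$d\colon I_j\to\Omega_P/(I_j\Omega_P+P\,dI)$. By \eqref{eq:recursion} and
exactness of completion, this kernel is $I_{j+1}\widehat P$.
\end{proof}

We turn to the converse. The argument follows a familiar pattern of deformation
theory: a family whose infinitesimal deformations are trivial is constant.

\begin{lemma}\label{lem:rigid}
Let $\kk=\R$ or $\C$, and let $B$ be a super Weil algebra. The super Weil algebras
with a split morphism to $B$ fall into finitely many isomorphism classes. If $B$
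is defined over $\FF$, so is each of them.
\end{lemma}

\begin{proof}
Fix one of the finitely many spaces $V=\kk^{p|q}$ with $p+q\le\dim B$. Let
$\mathcal X$ be the set of triples of even linear maps $c\colon V\otimes V\to V$,
$\phi\colon V\to B$, $\rho\colon B\to V$ such that $\rho\phi=\id$ and
\begin{gather*}
\phi(c(u,v))=\phi(u)\phi(v),\\
\rho(\phi(u)b)=c(u,\rho(b)),\qquad\rho(b\,\phi(v))=c(\rho(b),v).
\end{gather*}
This is a real algebraic set. We use the following standard facts \cite{BCR}. It
has finitely many connected components. Any two points of a component are joined
by a semialgebraic path, which can be parametrized so as to be piecewise $C^1$. If
the equations have algebraic coefficients, the points with algebraic coordinates
are dense. It therefore suffices to show that the isomorphism class of $(V,c)$ is
constant along a $C^1$ path in $\mathcal X$.

Differentiate the first equation and apply $\rho$. With $\delta=\rho\dot\phi$ we
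get
\[
\dot c(u,v)=c(\delta u,v)+c(u,\delta v)-\delta\,c(u,v).
\]
Let $g$ solve $\dot g=g\delta$ with initial value the identity. Then $g$ is even
and invertible, and $g\,c(g^{-1}u,g^{-1}v)$ has derivative zero.
\end{proof}

\begin{proof}[Proof of theorem \ref{th:belyi} and corollary \ref{cor:countable}]
A Grassmann summand has zero differential radical, and it is defined over $\FF$ by
lemma \ref{lem:rigid}. The converse is theorem \ref{th:local}. For a Gorenstein
algebra, every morphism to a super Weil algebra that is nonzero on the socle is
split. This gives the second assertion of the theorem. It also shows that only
countably many Gorenstein algebras, up to isomorphism, have such a morphism to some
$B_i$. The apolar algebras of ternary cubic forms are graded and Gorenstein, and
they form uncountably many isomorphism classes.
\end{proof}

\section{Applications to singular superspaces}\label{sec:applications}

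In this section $\kk=\R$ or $\C$. A \emph{germ} $X$ is given by an algebra
$\cO_X=\kk[[p|q]]/I$, where $I$ is a proper ideal of formal power series. For a
super Weil algebra $A$ put $X_A=\Hom(\cO_X,A)$. This is an algebraic subset of
$\mathring A_0^p\times A_1^q$, which we give the Euclidean topology. The
$A$-points, in the sense of \cite{BCF}, that lie near a given point of a smooth
supermanifold and satisfy given equations are of this form, with $I$ generated by
the Taylor series of the equations.

\begin{observation}
The functor $A\mapsto X_A$ on all super Weil algebras determines $X$, by Yoneda's
lemma applied to the finite dimensional quotients of $\cO_X$. Its restriction to
Grassmann algebras does not. In example \ref{ex:hesse} with $\lambda$
transcendental, $A_\lambda$ and $A_\lambda/(xyz)$ have the same $\Lambda$-points.

This difference appears only at singular points. A point supported distribution on
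a supermanifold factors through a box algebra. Hence, contrary to a remark in
\cite[\S4]{BCF}, it is always obtained from a $\Lambda$-point.
\end{observation}

For weighted homogeneous singularities, transcendence is the only obstacle to a
full and faithful embedding.

\begin{theorem}[Schwarz--Voronov embedding]\label{th:SV}
Let the ideal of the germ $X$ be generated by polynomials with coefficients in
$\FF$ that are homogeneous for some positive integer weights. For every germ $Y$,
the morphisms $\cO_Y\to\cO_X$ correspond bijectively to the families of continuous
maps $X_\Lambda\to Y_\Lambda$ that are natural in the Grassmann algebra $\Lambda$.
\end{theorem}

We first prove a lemma. A \emph{grading} of a Grassmann algebra will mean an
assignment of degrees in $(\frac12\N)^m$ to its generators.

\begin{lemma}\label{lem:amalgam}
Let $R$ be an $\N^m$-graded super Weil algebra over $\FF$ with $R^{(0)}=\FF$.\\
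1. There is a split, degree preserving morphism $\chi\colon R\to\Lambda$ to a
graded Grassmann algebra.\\
2. Let $m=1$, let $\chi$ be as in 1, and let $\psi\colon R\to\Lambda'$ be a degree
preserving morphism to a graded Grassmann algebra. Then $\Lambda\otimes_R\Lambda'$
embeds in a Grassmann algebra, and $\Lambda'\to\Lambda\otimes_R\Lambda'$ is split.
\end{lemma}

\begin{proof}
By theorem \ref{th:local} there is a morphism $\phi\colon R\to\Lambda_n$ with a
retraction $\rho$. For large $N$, map $R$ to
$\Lambda_n\otimes\FF[\tau_1,\dots,\tau_m]/(\tau_1^N,\dots,\tau_m^N)$ by
$a\mapsto\phi(a)\tau^{\deg a}$. A retraction sends $\lambda\tau^w$ to the component
of degree $w$ of $\rho(\lambda)$. Give $\Lambda_n$ degree zero and use example
\ref{ex:box} to obtain 1. In 2, the degree zero part of $\Lambda\otimes_R\Lambda'$
is the Grassmann algebra $\Lambda^{(0)}\otimes\Lambda'^{(0)}$, so lemma
\ref{lem:euler} and theorem \ref{th:local} apply. The last assertion follows by base
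change.
\end{proof}

\begin{proof}[Proof of theorem \ref{th:SV}]
Let $A$ be the quotient of $\cO_X$ by the elements of weight greater than $w$. By
theorem \ref{th:local}, the $\Lambda$-points separate the elements of each such $A$,
and hence those of $\cO_X$. So it suffices to show that a continuous natural family
$\alpha\colon X_\Lambda\to\Lambda$ is evaluation at an element of $\cO_X$. Indeed,
the elements so attached to the coordinates of $Y$ then have the right parity,
vanish at the origin and satisfy the equations of $Y$. Every $\Lambda$-point factors
through some $A$, and the element sought is unique, so we may replace $\cO_X$ by
$A$. By continuity and density, we need only consider points defined over $\FF$.
From now on algebras and morphisms are over $\FF$, and scalars are extended when
$\alpha$ is applied.

Take $\chi_A\colon A\to\Lambda$ as in lemma \ref{lem:amalgam}(1), with retraction
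$\rho$, and put $a=\rho(\alpha(\chi_A))$. Let $\psi\colon A\to\Lambda'$ preserve
degrees. By lemma \ref{lem:amalgam}(2) and naturality,
$\alpha(\chi_A)\otimes1=1\otimes\alpha(\psi)$ in $\Lambda\otimes_A\Lambda'$. Applying
$\rho\otimes1$, we get $\alpha(\psi)=\psi(a)$. Thus the natural family
$\beta(\psi)=\alpha(\psi)-\psi(a)$ vanishes on degree preserving points.

Now let $\psi\colon A\to\Lambda_n$ be arbitrary. Let $R$ be the subalgebra of
$\FF[s,t]/(s^{n+1})$ generated by $s,st,\dots,st^w$. It is a Weil algebra, graded by
the degrees in $s$ and in $t$. Let
$\nu\colon\Lambda_n\to\Lambda_n\otimes\FF[s]/(s^{n+1})$ be the injective morphism
$\theta_i\mapsto s\theta_i$. The formula $\Psi(f)=t^{\deg f}\nu\psi(f)$ defines a
morphism $\Psi\colon A\to\Lambda_n\otimes R$, since $\nu\psi(f)$ is divisible by $s$
when $\deg f>0$.

Choose a split morphism $\chi\colon R\to\Lambda$ preserving both degrees. The point
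$(1\otimes\chi)\Psi$ preserves degrees for the grading by $t$, so $\beta$ vanishes on
it. Let $e\colon R\to\FF[s]/(s^{n+1})\subseteq\Lambda_{2n}$ be given by $t\mapsto1$.
It preserves the degree in $s$. By lemma \ref{lem:amalgam}(2) for this grading, there
are morphisms $u$ and $v$ from $\Lambda$ and $\Lambda_{2n}$ to one Grassmann algebra,
with $u\chi=ve$ and $v$ injective. By naturality, $\beta$ vanishes on
$(1\otimes e)\Psi=\nu\psi$. As $\nu$ is injective, $\beta(\psi)=0$.
\end{proof}

We end with the equations $\partial f/\partial x_i=0$ of an isolated critical point.

\begin{corollary}
Let $f\in\C\{x_1,\dots,x_p\}$ have an isolated critical point at the origin, with
$f(0)=0$. The Milnor algebra $\C\{x\}/(\partial_1f,\dots,\partial_pf)$ embeds in a
Grassmann algebra if and only if the hypersurface germ $f=0$ is isomorphic to one
defined by a weighted homogeneous polynomial with algebraic coefficients.
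\end{corollary}

\begin{proof}
Call the algebra $A$. It is a complete intersection, hence Gorenstein, and the class
of $f$ lies in $\rad(A)$. Suppose that $A$ embeds. By theorem \ref{th:belyi}, $A$ is
defined over $\overline\Q$ and $f$ belongs to its Jacobian ideal. By Saito's theorem
\cite{Saito}, the latter means that $f$ is weighted homogeneous in suitable
coordinates. The polynomials of the same weights and degree whose Milnor algebra is
isomorphic to $A$ form a nonempty constructible set defined over $\overline\Q$. So one
of them, $g$, has algebraic coefficients. The Tjurina algebras of $f$ and $g$ are both
isomorphic to $A$, and by the Mather--Yau theorem \cite{MY} the Tjurina algebra
determines the hypersurface germ.

Conversely, suppose the germ is isomorphic to $g=0$ with $g$ as in the statement. The
Milnor number and the Tjurina algebra are invariants of the germ, so $A$ is isomorphic
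to the Milnor algebra of $g$. This is positively graded and defined over
$\overline\Q$, and theorem \ref{th:local} applies.
\end{proof}

\end{document}
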